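\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Vol}{Vol}

\title{Toric partial density functions and Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(L,h)\to(X,\omega)$ be a polarized toric K\"ahler manifold of dimension $n$, and let $\hat\rho_{tk}$ be the density function of the sections of $L^k$ which vanish to order at least $tk$ along a toric submanifold. We give a short proof of the theorem of Pokorny and Singer on the distributional expansion of $\hat\rho_{tk}$. Both the expansion and the pointwise estimates come from one exact identity, which is Green's formula on $X$. Neither Laplace's method nor Bergman kernel asymptotics is used. The remainder is bounded by the $C^4(X)$-norm of the test function, in place of the $C^{n+4}(X)$-norm. The argument also applies to the partial density function of any rational subpolytope of full dimension.
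\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Polarized varieties and density functions}
Let $X$ be a smooth projective toric variety of complex dimension $n$, polarized by $L$. Let $h$ be a torus-invariant metric on $L$ with curvature $-i\omega$, where $\omega$ is the K\"ahler form of a metric $g$. We write $s$ for the scalar curvature of $g$, normalized as in \eqref{abreu} below. The metric $h^k$ and the volume form $\omega^n/n!$ make $V_k=H^0(X,L^k)$ a Hilbert space. The \emph{density function} of a subspace of $V_k$ is the sum of $|e|^2$ over an orthonormal basis of that subspace. We regard it as a distribution by integrating against $\omega^n/n!$.

Denote by $\rho_k$ the density function of $V_k$ itself. Given a toric submanifold $Y$, let $\hat V_{tk}\subset V_k$ consist of the sections which vanish to order at least $tk$ along $Y$. Its density function $\hat\rho_{tk}$ is the \emph{partial density function}.

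Let $\mu:X\to P\subset\bR^n$ be the moment map. Then $Y$ lies over a face $\{\ell_1=\dots=\ell_q=0\}$ of $P$, where the $\ell_a$ are the primitive defining functions of the facets containing that face. Put $\Phi=\ell_1+\dots+\ell_q$, viewed also as a function on $X$, and
\[
U_t=\{\Phi<t\},\qquad S_t=\{\Phi=t\},\qquad D_t=\{\Phi>t\}.
\]
Let $\rd\sigma_t$ be the Leray measure on $S_t$, defined by $\rd\sigma_t\,\rd\Phi=\omega^n/n!$, and set
\begin{equation}\label{ahat}
\langle\hat a_t,f\rangle=\int_{S_t}f\,\rd\sigma_t-\frac12\frac{\rd}{\rd t}\int_{S_t}f\,|\rd\Phi|_g^2\,\rd\sigma_t\qquad(f\in C^\infty(X)).
\end{equation}
Our purpose is to give a simple proof of the following result. It is \cite[Theorem~1.1]{PS}, except that the remainder is bounded there by $\|f\|_{C^{n+4}(X)}$.

\begin{thm}\label{main}
Fix $0<t<\max\Phi$, and let $k\to\infty$ through integers with $tk\in\bZ$. Then
\begin{equation}\label{pointwise}
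\hat\rho_{tk}=O(k^{-\infty})\ \text{ on }U_t,\qquad \hat\rho_{tk}=\rho_k+O(k^{-\infty})\ \text{ on }D_t,
\end{equation}
uniformly on compact subsets. For $f\in C^\infty(X)$,
\begin{equation}\label{expansion}
\langle\hat\rho_{tk},f\rangle=\Big(\frac{k}{2\pi}\Big)^n\left(\int_{D_t}f\,\frac{\omega^n}{n!}+\frac1{2k}\Big(\int_{D_t}sf\,\frac{\omega^n}{n!}+\langle\hat a_t,f\rangle\Big)+\frac1{k^2}\langle R_k,f\rangle\right),
\end{equation}
where $R_k$ is a torus-invariant distribution and $|\langle R_k,f\rangle|\le C\|f\|_{C^4(X)}$, with $C$ independent of $k$ and $f$.
\end{thm}

\begin{rmk}
We do not assume that $t$ is below the Seshadri constant of $Y$, or that it is a regular value of $\Phi$. The integrals in \eqref{ahat} are taken over the part of $S_t$ where $\rd\Phi\ne0$, and the proof shows that the derivative exists. The range of $t$ excludes nothing of substance: at $t=0$ and $t=\max\Phi$ the Leray measure is undefined, and for $t>\max\Phi$ every term vanishes. The proof of \eqref{pointwise} works for all $t$.
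\end{rmk}

\subsection{More general partial density functions and stability}
Pokorny and Singer apply \eqref{expansion}, with $f=1$, to slope stability. For K-stability they use a version in which several hyperplanes cut $P$. Our argument is the same for any number of hyperplanes, and we record the outcome as Theorem~\ref{general}. For the deduction of the stability statements we refer to \cite{PS}.

\subsection{Relation to previous work}
The region of decay $U_t$ was found, for projective space, by Shiffman and Zelditch \cite{SZ}. Ross and Singer \cite{RS}, Zelditch and Zhou \cite{ZZ} and Ioos \cite{Ioos} describe the transition across $S_t$ pointwise, assuming only a circle symmetry. Their results are finer than Theorem~\ref{main} in that respect, but rest on asymptotic expansions of Bergman kernels.

The closest work is \cite{PS}. We keep its general plan, which comes from Burns, Guillemin and Uribe \cite{BGU}: expand the mass-density of each monomial section, and then sum over lattice points. The use of repeated integration by parts for the first step is due to \cite{BGU}, where it is carried out in charts. Sena-Dias \cite{SD} extended it to all toric metrics, and wrote it out without cut-offs for test functions supported in the interior of $P$. Our operator $\cD_\alpha$ is that of \cite[\S3.2]{PS} with the cut-off removed.

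The simplification comes from writing $\cD_\alpha f$ as the Laplacian of a smooth function on the closed manifold $X$. Green's formula then gives an exact identity, valid for every $f$ and every weight $\alpha$, including those on $\del P$. This has the following effects on the proof in \cite{PS}.
\begin{itemize}
\item The boundary analysis of the symplectic potential and of the phase function \cite[Lemmas 3.1 and 3.2]{PS} is not needed. Neither function is used.
\item There is no lower bound for the norms of sections, no preliminary localization and no cut-off error \cite[Propositions 3.4 and 3.5]{PS}. Localization becomes a corollary of the identity.
\end{itemize}
We also replace the triangulation and the Euler--Maclaurin theorem of \cite{KSW} by a direct count of cubes, and the divergence formula for slices \cite[Lemma~4.4]{PS} by Fubini's theorem.

The one added ingredient is Lemma~\ref{norms}, a quantitative form of Whitney's theorem on even functions \cite{Wh}; see \cite{Os} for related estimates. It lets us measure the remainder on $X$, as the theorem requires. The estimates in \cite{PS} are made in the norms $C^r(P)$, and bounding such a norm takes $2r$ derivatives on $X$.

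Several other ideas are borrowed. Formula \eqref{green} is a toric instance of Tuynman's relation between Toeplitz and geometric quantization \cite{Tu}. Computing an expectation by solving an auxiliary equation, as we do in \eqref{euler}, is the idea of Stein's method \cite{St}. The two-term lattice formula is well known \cite{Do,GS}, and we prove it only to have the remainder in the form we need. The cancellation along $\del P$ in \S\ref{completion} is Donaldson's integration by parts \cite{Do}, used in a similar way by Zelditch \cite{Ze}.

\subsection{Outline}
Section~\ref{background} lists the standard facts that we use. The exact identity is proved in \S\ref{mass}, and Theorem~\ref{main} is deduced from it in \S\ref{proofmain}. Section~\ref{more} treats several cuts and is not needed for Theorem~\ref{main}.

\section{Background}\label{background}
References for this section are \cite{Fu,Gu,Ab1,Ab2}. Repeated indices $i,j$ are summed, and $\del_i=\del/\del x_i$.

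\subsection{Combinatorial description of toric varieties}
The torus is $\bR^n/2\pi\bZ^n$, and the fibres of $\mu=(x_1,\dots,x_n)$ are its orbits. We therefore identify invariant functions on $X$ with functions on $P$. We have
\[
P=\bigcap_a\{\ell_a\ge0\},\qquad \ell_a(x)=\langle\nu_a,x\rangle-\lambda_a,
\]
with $\nu_a\in\bZ^n$ primitive and $\lambda_a\in\bZ$. The $\nu_a$ belonging to the facets through a given point form part of a basis of $\bZ^n$. In particular $\rd\Phi$ is primitive. The \emph{Leray measure} on a level set of an affine function $\ell$ is defined by $\rd\sigma\,\rd\ell=\rd x$.

Near a point of $P$ which lies on exactly $d$ facets, choose affine coordinates in which these facets have defining functions $x_1,\dots,x_d$. Then $P$ is locally a box $[0,\epsilon)^d\times W$. By the local normal form for the moment map, $X$ has smooth coordinates over this box consisting of $z_1,\dots,z_d\in\bC$, with $x_i=|z_i|^2$, together with $x_{d+1},\dots,x_n$ and $n-d$ angles. We call such a box \emph{adapted}.

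Put $\Lambda_k=k^{-1}\bZ^n$. The space $V_k$ has an orthonormal basis of sections $e_{\alpha,k}$ of weight $k\alpha$, for $\alpha\in P\cap\Lambda_k$. In toric holomorphic charts $e_{\alpha,k}$ is a monomial, vanishing to order $k\ell_a(\alpha)$ on the divisor $\{\ell_a=0\}$. It therefore vanishes to order $k\Phi(\alpha)$ along $Y$, and
\begin{equation}\label{sum}
\hat\rho_{tk}=\sum_{\alpha\in P_t\cap\Lambda_k}|e_{\alpha,k}|^2,\qquad P_t=P\cap\{\Phi\ge t\}.
\end{equation}

\subsection{Toric K\"ahler metrics}
Let $\nabla$, $\Div$ and $\Delta=\Div\nabla$ be the gradient, divergence and Laplacian of $g$, and put $G^{ij}=g(\nabla x_i,\nabla x_j)$. Over $\Int P$ we have $\omega=\rd x_i\wedge\rd\theta_i$ in action-angle coordinates. Hence $\mu_*(\omega^n/n!)=(2\pi)^n\rd x$, and for invariant functions $f$ and $u$,
\begin{equation}\label{div}
\Div(f\nabla u)=\del_i(fG^{ij}\del_ju).
\end{equation}
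Abreu's formula \cite{Ab1} reads
\begin{equation}\label{abreu}
s=-\tfrac12\del_i\del_jG^{ij}.
\end{equation}
As in \cite{PS}, this is half the Riemannian scalar curvature.

The function $\ell_a\ge0$ generates an isometric circle action which fixes the divisor $\{\ell_a=0\}$ and rotates its normal bundle with weight one. Along the divisor, the Hessian of $\ell_a$ is thus the orthogonal projection onto the normal plane, so
\begin{equation}\label{bc}
\nabla\ell_a=0\quad\text{and}\quad\Delta\ell_a=2\qquad\text{on }\{\ell_a=0\}.
\end{equation}

Finally, let $\nabla^L$ be the Chern connection of $L^k$. Kostant's formula for the torus action on sections gives $\nabla^L_{\del/\del\theta_j}e_{\alpha,k}=\sqrt{-1}\,k(\alpha_j-x_j)e_{\alpha,k}$. Since $e_{\alpha,k}$ is holomorphic and $\nabla x_j=-J\,\del/\del\theta_j$, the covariant derivative of $e_{\alpha,k}$ along $\nabla x_j$ is $k(\alpha_j-x_j)e_{\alpha,k}$. Therefore, on all of $X$,
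\begin{equation}\label{radial}
g\big(\nabla x_j,\nabla|e_{\alpha,k}|^2\big)=-2k\,(x_j-\alpha_j)\,|e_{\alpha,k}|^2 .
\end{equation}

\section{Asymptotic expansion of the mass-density function}\label{mass}

\subsection{Norms of invariant functions}
We first express the norm $C^m(X)$ in terms of $P$. For $x\in\Int P$ and $v\in\bR^n$, let $|v|$ be the Euclidean length and let
\[
|v|_x^2=\sum_a\frac{\langle\nu_a,v\rangle^2}{\ell_a(x)}.
\]
Define
\[
\|f\|_m=\sup\big|\del_{v_1}\cdots\del_{v_{j'}}\del_{w_1}\cdots\del_{w_{j''}}f(x)\big|,
\]
where the supremum is over $x\in\Int P$, $j'+2j''\le m$, and constant vectors with $|v_i|_x\le1$ and $|w_i|\le1$.

\begin{lem}\label{norms}
On smooth invariant functions, the norms $\|\cdot\|_m$ and $\|\cdot\|_{C^m(X)}$ are equivalent. In particular such a function is smooth on $P$, and $\|f\|_{C^r(P)}\le C\|f\|_{C^{2r}(X)}$.
\end{lem}

\begin{proof}
Cover $P$ by finitely many small adapted boxes. On each of them $|v|_x^2$ is comparable to $\sum_{i\le d}v_i^2/x_i+\sum_{i>d}v_i^2$. The contribution of the box to $\|f\|_m$ is therefore comparable to the supremum of the quantities
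\begin{equation}\label{local}
\Big|\prod_{i\le d}\big(x_i^{\,j_i-m_i/2}\del_i^{\,j_i}\big)\prod_{i>d}\del_i^{\,m_i}f\Big|,\qquad m_1+\dots+m_n\le m,\quad m_i/2\le j_i\le m_i .
\end{equation}
By the chain rule, a derivative of order $m_i$ in $z_i,\bar z_i$ acts on invariant functions as a combination of the $\del_i^{\,j}$ with $m_i/2\le j\le m_i$. The coefficient of $\del_i^{\,j}$ is a homogeneous polynomial of degree $2j-m_i$ in $z_i,\bar z_i$. Hence $\|f\|_{C^m(X)}\le C\|f\|_m$.

For the converse, let $b(r)=f(r^2)$ be a smooth even function of one variable. We claim that
\begin{equation}\label{whitney}
r^{2j-m}\,|f^{(j)}(r^2)|\le C\sup_{[0,r]}|b^{(m)}|\qquad(r>0,\ \ m/2\le j\le m).
\end{equation}
The terms of degree less than $m$ in the Taylor series of $b$ at $0$ form a polynomial in $r^2$ of degree less than $j$, so subtracting them changes neither side. After this subtraction, $|b^{(l)}(r)|\le r^{m-l}\sup_{[0,r]}|b^{(m)}|$ for $l\le m$. The claim follows, because
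\[
f^{(j)}(r^2)=\Big(\frac1{2r}\frac{\rd}{\rd r}\Big)^jb=\sum_{l\le j}c_{jl}\,r^{l-2j}\,b^{(l)}(r)
\]
for some constants $c_{jl}$. Now restrict $f$ to real values of $z_1,\dots,z_d$. It is smooth and even in each of these variables. Applying \eqref{whitney} to them one at a time bounds \eqref{local} by $C\|f\|_{C^m(X)}$.
\end{proof}

\subsection{Distributional asymptotic expansion of $|e_{\alpha,k}|^2$}
For $\alpha\in P$ and $f\in C^\infty(P)$, define
\begin{equation}\label{defD}
\cD_\alpha f=\tfrac12\Delta u,\qquad\text{where}\quad u(x)=\int_0^1\big(f(x_\tau)-f(\alpha)\big)\frac{\rd\tau}{\tau},\quad x_\tau=\alpha+\tau(x-\alpha).
\end{equation}
As $P$ is convex, $u$ is defined and smooth on the whole of $P$, and so on $X$. Its derivatives of order $j\ge1$ are
\begin{equation}\label{du}
D^ju(x)=\int_0^1\tau^{j-1}(D^jf)(x_\tau)\,\rd\tau .
\end{equation}

\begin{prop}\label{key}
For $\alpha\in P\cap\Lambda_k$ and $f\in C^\infty(P)$,
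\begin{equation}\label{exact}
\langle|e_{\alpha,k}|^2,f\rangle=f(\alpha)+k^{-1}\langle|e_{\alpha,k}|^2,\cD_\alpha f\rangle .
\end{equation}
Consequently, for every $N\ge1$ there is a constant $C_N$, independent of $\alpha$, $k$ and $f$, such that
\begin{equation}\label{iterate}
\Big|\langle|e_{\alpha,k}|^2,f\rangle-\sum_{j<N}k^{-j}(\cD_\alpha^jf)(\alpha)\Big|\le C_N\,k^{-N}\|f\|_{C^{2N}(X)}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{du},
\begin{equation}\label{euler}
(x_i-\alpha_i)\del_iu=\int_0^1\frac{\rd}{\rd\tau}f(x_\tau)\,\rd\tau=f-f(\alpha).
\end{equation}
Green's formula on $X$ and \eqref{radial} give
\begin{equation}\label{green}
\langle|e_{\alpha,k}|^2,\Delta u\rangle=-\int_Xg\big(\nabla u,\nabla|e_{\alpha,k}|^2\big)\frac{\omega^n}{n!}=2k\,\big\langle|e_{\alpha,k}|^2,(x_i-\alpha_i)\del_iu\big\rangle .
\end{equation}
Since $|e_{\alpha,k}|^2$ has total mass $1$, this is \eqref{exact}.

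Applying \eqref{exact} $N$ times shows that the left side of \eqref{iterate} is at most $k^{-N}\sup|\cD_\alpha^Nf|$. By Lemma~\ref{norms}, it remains to prove that $\|\cD_\alpha f\|_{m-2}\le C\|f\|_m$ for $m\ge2$, uniformly in $\alpha$.

Since $\ell_a(\alpha)\ge0$, we have $\ell_a(x_\tau)\ge\tau\ell_a(x)$, and so $|v|_{x_\tau}\le\tau^{-1/2}|v|_x$. By \eqref{du}, each derivative of order $j\ge1$ that occurs in $\|u\|_m$ is at most $\int_0^1\tau^{j/2-1}\|f\|_m\,\rd\tau\le2\|f\|_m$. As $u(\alpha)=0$, the bound on $\rd u$ also bounds $u$. Thus $\|u\|_m\le C\|f\|_m$. Finally $\|\Delta u\|_{m-2}\le C\|u\|_m$ by Lemma~\ref{norms}, because $\Delta$ is a second-order differential operator on $X$.
\end{proof}

The first correction term is easily found. By \eqref{du}, $Du=Df$ and $D^2u=\frac12D^2f$ at $\alpha$. So \eqref{div} and \eqref{abreu} give $2(\cD_\alpha f)(\alpha)=\cL f(\alpha)$, where
\begin{equation}\label{defL}
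\cL f=(\del_iG^{ij})\del_jf+\tfrac12G^{ij}\del_i\del_jf=sf+\tfrac12\del_i\del_j(G^{ij}f).
\end{equation}
We also have $2\cL f=\Delta f+(\del_iG^{ij})\del_jf$. Applying Lemma~\ref{norms} to $f$ and to $\Delta f$, we get
\begin{equation}\label{bounds}
\|f\|_{C^2(P)}+\|\cL f\|_{C^1(P)}\le C\|f\|_{C^4(X)}.
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We begin with the pointwise estimates. In view of \eqref{sum}, they follow from the next proposition, with $K'=P_t$ for the first and $K'=P\cap\{\Phi\le t\}$ for the second.

\begin{prop}\label{decay}
If $K$ and $K'$ are disjoint compact subsets of $P$, then $\sum_{\alpha\in K'\cap\Lambda_k}|e_{\alpha,k}|^2=O(k^{-\infty})$ uniformly on $\mu^{-1}(K)$.
\end{prop}

\begin{proof}
Choose a smooth function $\chi\ge0$ on $P$, equal to $1$ near $K$ and to $0$ near $K'$. By \eqref{defD}, if a function vanishes on a ball centred at $\alpha$, then so does its image under $\cD_\alpha$. Hence \eqref{iterate} gives $\langle|e_{\alpha,k}|^2,\chi\rangle=O(k^{-\infty})$, uniformly for $\alpha\in K'\cap\Lambda_k$.

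Fix a finite holomorphic atlas trivializing $L$. On a coordinate ball of radius $1/k$, the metric $h^k$ varies by a bounded factor. For large $k$ and $p\in\mu^{-1}(K)$, the sub-mean value inequality on such a ball about $p$ gives $|e_{\alpha,k}(p)|^2\le Ck^{2n}\langle|e_{\alpha,k}|^2,\chi\rangle$. The sum has $O(k^n)$ terms, so the result follows.
\end{proof}

\subsection{The Euler--Maclaurin formula}
We take for granted the usual Riemann sum estimate on a convex polytope $Q$ of dimension $n$:
\begin{equation}\label{riemann}
\sum_{Q\cap\Lambda_k}f=k^n\int_Qf\,\rd x+O\big(k^{n-1}\|f\|_{C^1(Q)}\big).
\end{equation}

\begin{lem}\label{EM}
Let $Q$ be a compact convex polytope of dimension $n$. Suppose that its facets $Q_b$ have defining functions $\ell_b=\langle\nu_b,x\rangle-\lambda_b\ge0$ with $\nu_b\in\bZ^n$ primitive, and let $\rd\sigma_b$ be their Leray measures. If $k\lambda_b\in\bZ$ for all $b$, then
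\[
\sum_{Q\cap\Lambda_k}f=k^n\int_Qf\,\rd x+\frac{k^{n-1}}2\sum_b\int_{Q_b}f\,\rd\sigma_b+O\big(k^{n-2}\|f\|_{C^2(Q)}\big),
\]
where the implied constant depends only on $Q$.
\end{lem}

\begin{proof}
We may assume that $k$ is large and $\|f\|_{C^2(Q)}\le1$. Extend $f$ to a bounded Lipschitz function on $\bR^n$ by composing with the nearest-point projection to $Q$. Let $B=[-\frac12,\frac12]^n$. The cubes $\alpha+k^{-1}B$ tile $\bR^n$, so
\[
\sum_{Q\cap\Lambda_k}f-k^n\int_Qf\,\rd x=\sum_{\alpha\in\Lambda_k}E(\alpha),\qquad E(\alpha)=\int_B\big((1_Qf)(\alpha)-(1_Qf)(\alpha+v/k)\big)\,\rd v .
\]
Choose $M$ with $|\langle\nu_b,v\rangle|\le M$ for all $b$ and all $v\in B$. Then $E(\alpha)=0$ unless all the integers $k\ell_b(\alpha)$ are at least $-M$. This leaves $O(k^n)$ points, in a fixed bounded set. Call such a point \emph{close} to $Q_b$ if $k\ell_b(\alpha)\le M$.

If $\alpha$ is close to no facet, its cube lies in $Q$. Then $E(\alpha)=O(k^{-2})$ by Taylor's formula and the symmetry of $B$. Only $O(k^{n-2})$ points are close to two facets, because two distinct facet hyperplanes are transverse or disjoint. These two kinds of points contribute $O(k^{n-2})$ in all.

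There remain $O(k^{n-1})$ points, each close to exactly one facet $Q_b$. For these, $Q$ agrees with $\{\ell_b\ge0\}$ on the cube, so
\[
E(\alpha)=w_b\big(k\ell_b(\alpha)\big)f(\alpha)+O(k^{-1}),\qquad w_b(j)=1_{j\ge0}-\Vol\{v\in B:j+\langle\nu_b,v\rangle\ge0\}.
\]
By the symmetry of $B$, we have $w_b(0)=\frac12$ and $w_b(-j)=-w_b(j)$ for $j\ne0$. Hence $\sum_{|j|\le M}w_b(j)=\frac12$.

Fix $b$ and $j$, and choose $\xi\in\bZ^n$ with $\langle\nu_b,\xi\rangle=1$. Translation by $-j\xi/k$ matches the remaining points on the layer $k\ell_b=j$ with the points of $Q_b\cap\Lambda_k$. The exceptions lie within $O(1/k)$ of a second facet hyperplane, so there are $O(k^{n-2})$ of them. The lattice $\Lambda_k\cap\{\ell_b=0\}$ has covolume $k^{1-n}$ for $\rd\sigma_b$. By \eqref{riemann} in dimension $n-1$, the sum of $f$ over the layer is therefore $k^{n-1}\int_{Q_b}f\,\rd\sigma_b+O(k^{n-2})$. Multiply by $w_b(j)$ and sum over $j$ and $b$.
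\end{proof}

\subsection{Completion of the proof}\label{completion}

\begin{prop}\label{polytope}
Let $Q$ and $k$ be as in Lemma~\ref{EM}, with $Q\subset P$. For $f\in C^\infty(P)$,
\begin{multline*}
\sum_{\alpha\in Q\cap\Lambda_k}\langle|e_{\alpha,k}|^2,f\rangle=k^n\int_Qf\,\rd x\\
+\frac{k^{n-1}}2\bigg(\int_Qsf\,\rd x+\sum_{Q_b\not\subset\del P}\int_{Q_b}\Big(f-\frac12\Div(f\nabla\ell_b)\Big)\rd\sigma_b\bigg)+O\big(k^{n-2}\|f\|_{C^4(X)}\big).
\end{multline*}
\end{prop}

\begin{proof}
By \eqref{iterate} with $N=2$, the term of index $\alpha$ is $f(\alpha)+\frac1{2k}\cL f(\alpha)+O(k^{-2}\|f\|_{C^4(X)})$. Sum $f$ by Lemma~\ref{EM} and $\cL f$ by \eqref{riemann}. By \eqref{bounds}, the result is
\[
k^n\int_Qf\,\rd x+\frac{k^{n-1}}2\Big(\sum_b\int_{Q_b}f\,\rd\sigma_b+\int_Q\cL f\,\rd x\Big)+O\big(k^{n-2}\|f\|_{C^4(X)}\big).
\]
By \eqref{defL}, the divergence theorem on $Q$ and \eqref{div},
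\[
\int_Q\cL f\,\rd x=\int_Qsf\,\rd x-\frac12\sum_b\int_{Q_b}\Div(f\nabla\ell_b)\,\rd\sigma_b .
\]
If $Q_b\subset\del P$, then $\Div(f\nabla\ell_b)=2f$ on $Q_b$ by \eqref{bc}, and the two integrals over $Q_b$ cancel.
\end{proof}

We can now prove \eqref{expansion}. Define $R_k$ by that equation. Averaging $f$ over the torus changes none of the other terms and does not increase the $C^4(X)$-norm defined by $g$. So $R_k$ is invariant, and we may assume that $f$ is invariant.

Apply Proposition~\ref{polytope} to $Q=P_t$. The only facet of $P_t$ not contained in $\del P$ is $N_t=P\cap\{\Phi=t\}$, with primitive defining function $\Phi-t$. Write $\rd\sigma$ for its Leray measure. By \eqref{bc}, the vector field $fG^{ij}\del_j\Phi$ is tangent to every facet of $P$. The divergence theorem on $P_t$ and Fubini's theorem therefore give
\[
\int_{N_t}f\,|\rd\Phi|_g^2\,\rd\sigma=-\int_{P_t}\Div(f\nabla\Phi)\,\rd x=-\int_t^{\max\Phi}\Big(\int_{N_{t'}}\Div(f\nabla\Phi)\,\rd\sigma\Big)\rd t' .
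\]
The inner integral is continuous on $0<t'<\max\Phi$, since the slices of a convex body vary continuously there. Hence the left side is differentiable in $t$, and
\[
\int_{N_t}\Div(f\nabla\Phi)\,\rd\sigma=\frac{\rd}{\rd t}\int_{N_t}f\,|\rd\Phi|_g^2\,\rd\sigma .
\]
Substitute this into Proposition~\ref{polytope}. Since $\mu$ pushes $\omega^n/n!$ and $\rd\sigma_t$ forward to $(2\pi)^n\rd x$ and $(2\pi)^n\rd\sigma$, we obtain \eqref{expansion} with $|\langle R_k,f\rangle|\le C\|f\|_{C^4(X)}$. This proves Theorem~\ref{main}.\qed

\section{More general partial density functions}\label{more}

Propositions~\ref{decay} and~\ref{polytope} already cover general rational subpolytopes. We restate them for the polytopes with moving facets of \cite[\S5]{PS}.

Let $\Phi_a$ be finitely many distinct non-constant affine functions with rational coefficients. Put
\[
\Psi=\min_a\Phi_a,\qquad P(t)=P\cap\{\Psi\ge t\},\qquad W_a=P\cap\{\Psi=\Phi_a\}.
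\]
Discarding redundant functions, we may assume that each $W_a$ has dimension $n$. Call $t$ \emph{regular} if $\Psi$ does not take the value $t$ at a vertex of any $W_a$. Let $N_a=W_a\cap\{\Phi_a=t\}$. It carries the Leray measure $\rd\sigma_a$ of $\Phi_a$, and the Leray measure $\rd\sigma_a^0$ of the positive multiple of $\Phi_a$ whose differential is primitive. When $N_a\cap N_b$ has codimension two in $\bR^n$, define a measure on it by $\rd\tau_{ab}\,\rd\Phi_a\,\rd\Phi_b=\rd x$. Otherwise put $\rd\tau_{ab}=0$.

\begin{thm}\label{general}
Let $t$ be rational and regular, with $P(t)\neq\emptyset$, and let $k\to\infty$ through integers for which $kP(t)$ is integral. Let $\hat\rho_{tk}$ be the sum of the $|e_{\alpha,k}|^2$ over $P(t)\cap\Lambda_k$. Then \eqref{pointwise} holds with $U_t=\{\Psi<t\}$ and $D_t=\{\Psi>t\}$. For $f\in C^\infty(P)$,
\[
\langle\hat\rho_{tk},f\rangle=k^n\int_{P(t)}f\,\rd x+\frac{k^{n-1}}2\Big(\int_{P(t)}sf\,\rd x+A_t(f)\Big)+O\big(k^{n-2}\|f\|_{C^4(X)}\big),
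\]
where
\[
A_t(f)=\sum_a\int_{N_a}f\,\rd\sigma_a^0-\frac12\frac{\rd}{\rd t}\sum_a\int_{N_a}f\,|\rd\Phi_a|_g^2\,\rd\sigma_a-\frac12\sum_{a<b}\int_{N_a\cap N_b}f\,|\rd\Phi_a-\rd\Phi_b|_g^2\,\rd\tau_{ab}.
\]
\end{thm}

\begin{proof}
The pointwise statements follow from Proposition~\ref{decay}. For the expansion, apply Proposition~\ref{polytope} to $P(t)$. The facets not contained in $\del P$ are the non-empty $N_a$. The measure $\Div(f\nabla\ell)\,\rd\sigma$ is unchanged when $\ell$ is multiplied by a positive constant, so we may compute it with $\Phi_a$.

Apply the divergence theorem to $f\nabla\Phi_a$ on $W_a\cap\{\Phi_a\ge t\}$. The facets in $\del P$ contribute nothing, by \eqref{bc}. The others are $N_a$ and parts of the fixed walls $W_a\cap W_b$, whose inward conormals are $\rd\Phi_b-\rd\Phi_a$. Differentiating in $t$ gives
\[
\int_{N_a}\Div(f\nabla\Phi_a)\,\rd\sigma_a=\frac{\rd}{\rd t}\int_{N_a}f\,|\rd\Phi_a|_g^2\,\rd\sigma_a+\sum_{b\ne a}\int_{N_a\cap N_b}f\,g(\rd\Phi_a,\rd\Phi_a-\rd\Phi_b)\,\rd\tau_{ab}.
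\]
Summing over $a$ and pairing the terms $(a,b)$ and $(b,a)$ gives the formula for $A_t(f)$.
\end{proof}

\begin{rmk}
In \cite[Theorem~5.2]{PS} the two Leray measures are not distinguished, and the last term is printed without the factor $\frac12$. The factor can be checked on $P=[0,1]^2$, with $\Phi_a=x_a$, $f=1$ and the product of round metrics. There $s=4$ and $|\rd x_a|_g^2=2x_a(1-x_a)$. The formula above gives $2(1-t)$ as the coefficient of $k$, in agreement with the lattice count $(k(1-t)+1)^2$.
\end{rmk}

\end{document}
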